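# A common extension of four factorization formulas for plane partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four factorization formulas connect the ten symmetry classes of boxed plane partitions. Two of them are known to persist for hexagons with holes along one axis, and Ciucu asked for an extension covering all four. We give such an extension, to a multiparameter family of weighted graphs, with a proof that evaluates neither side. It contains multivariate refinements of both known theorems on hexagons with holes. We also show that for holes along all three axes the remaining two formulas become inequalities, which are strict except in degenerate cases.

## 1. Introduction

Plane partitions in a box fall into ten symmetry classes, each counted by a product formula [15, 1, 11, 17]. Ciucu [7] observed that the ten numbers are tied together by four identities:
$$
P=S\cdot TC,\qquad SC=SSC^2,\qquad CS=TS\cdot CSTC,\qquad CSSC=TSSC^2. \tag{1.1}
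$$
The box is $a\times a\times 2b$ in the first two, and a cube of even side in the last two. Here $P$ counts all plane partitions, and $S$, $CS$, $TS$, $SC$, $TC$ stand for symmetric, cyclically symmetric, totally symmetric, self-complementary and transpose-complementary.

Draw the triangular lattice with one family of lines vertical. Plane partitions in these boxes are lozenge tilings of the hexagon $H_{a,a,2b}$ with vertical sides $2b$, or of the regular hexagon $H_{2n}$. Equivalently, they are perfect matchings of its dual graph $G$. Write $-$ and $|$ for the reflections in the horizontal and vertical axes, and $\mathbb Z_d$ for the rotation group of order $d$. Let $\mathrm M(G)$ count perfect matchings, with subscripts listing the symmetries imposed. Then (1.1) consists of the cases $\Gamma=\mathbb Z_1,\mathbb Z_2,\mathbb Z_3,\mathbb Z_6$ of
$$
\mathrm M_\Gamma(G)=\mathrm M_{\Gamma,-}(G)\,\mathrm M_{\Gamma,|}(G). \tag{1.2}
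$$
When $\Gamma$ contains the half-turn, the two factors on the right coincide.

Ciucu and Krattenthaler [9] extended the case $\mathbb Z_1$ to hexagons with holes along the horizontal axis. The main theorem of [7] does the same for $\mathbb Z_2$, by computing both sides. More recently, Byun [4] found a reflection principle for free boundaries and used it to give a simpler proof of factorization for hexagons with holes. Generalizations of a different kind, to group characters, are in [8, 3]. For the hexagon itself, the case $\mathbb Z_6$ was proved directly in [6], and the case $\mathbb Z_3$ follows from [17] and [5].

The problem left at the end of [7] is to extend all four identities together, or at least to extend the last two. Theorem 2.1 does this with weights. Theorem 2.3 determines what happens to the obvious unweighted candidate.

Our weights are of the type introduced by Kenyon [10] for isoradial graphs. Weights depending on parameters attached to the strips of a hexagon appear in work of Zinn-Justin [18] and of Morales, Pak and Panova [13]. What is new here is that a symmetric version of them satisfies (1.2) for every $\Gamma$.

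## 2. Statement of main results

Let $m\in\{1,3\}$, and let $\mathcal D_m$ be the group generated by $\mathbb Z_{2m}$ and the reflections $-$ and $|$. We call the axes of its reflections *mirrors*.

**Regions.** For $m=1$, let $R$ be any of the regions of [7, 9]. That is, we remove from the left half of $H_{a,a,2b}$ some left-pointing lattice triangles of side two, symmetric about the horizontal axis, and we remove their mirror images from the right half. We may also remove a central horizontal lattice rhombus. The holes have disjoint interiors, and two triangles that meet along the vertical axis are regarded as a central rhombus. For $m=3$, let $R=H_{2n}$.

**Chords.** Let $v$ be a lattice point whose six unit triangles all lie in $R$. A *chord* at $v$ is an extra edge joining the centers of two opposite triangles at $v$. In a tiling it represents a bowtie.

Let $G$ be the dual graph of $R$ together with a $\mathcal D_m$-invariant set of chords, possibly empty. We allow at most one chord at each point, and none at points of mirrors that are lattice lines. A chord at a point of any other mirror then lies along that mirror. The edges that are not chords are called *ordinary*.

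**Weights.** Each unit triangle has three *corners*. A corner bisected by a chord counts as two. Thus every edge of $G$ is flanked by two corners at each end. An *arrow system* assigns a vector of $\mathbb R^2$ to each corner so that:

1. corners at opposite ends and on opposite sides of an edge carry opposite vectors;
2. the assignment commutes with the action of $\mathcal D_m$.

In the *standard* system, each arrow is the unit vector pointing from the center of the triangle towards the corner.

Put $[p,q]=\frac2{\sqrt3}\det(p,q)$. If the arrows $p,q$ flank the edge $e$ at one end, in counterclockwise order, set $k(e)=[p,q]$. By condition 1, both ends give the same value. The weight of $e$ is $k(e)$ if $e$ is ordinary, and $-k(e)$ if $e$ is a chord.

Let $\mathbf i=(\frac12,0)$ and $\mathbf j=(0,\frac{\sqrt3}2)$. Suppose an ordinary edge is fixed by a reflection in $\mathcal D_m$. Turn the picture so that the edge points east from one of its ends. By conditions 1 and 2, the flanking arrows there have the form $\lambda\mathbf i\mp\mu\mathbf j$. We call $\lambda$ the *length* and $\mu$ the *width* of the edge. Its weight is $\lambda\mu$.

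For a subgroup $\Gamma\le\mathcal D_m$, let $\mathrm M_\Gamma(G)$ be the total weight of the $\Gamma$-invariant perfect matchings. The weight of such a matching has one factor for each $\Gamma$-orbit of its edges. This factor is the weight of an edge in the orbit, with two exceptions.

- An edge fixed by exactly one reflection in $\Gamma$ contributes its length if it crosses the mirror, and its width if it lies along the mirror.
- An edge fixed by a half-turn in $\Gamma$ contributes $1$.

No rule is needed for chords on a mirror of $\Gamma$. The vertices on a mirror must be matched among themselves, and they span paths that begin and end with ordinary edges. So all ordinary edges along the mirror are used, and no chords are.

In the standard system, chords have weight $0$ and all other weights, lengths and widths equal $1$. Then $\mathrm M_\Gamma(G)$ is the number of $\Gamma$-invariant lozenge tilings of $R$.

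**Theorem 2.1.** *For every graph $G$ as above, every arrow system, and every group of rotations $\Gamma\le\mathbb Z_{2m}$,*
$$
\mathrm M_\Gamma(G)=\mathrm M_{\Gamma,-}(G)\,\mathrm M_{\Gamma,|}(G). \tag{2.1}
$$

Already without chords, this refines the theorems of [7] and [9].

**Corollary 2.2.** *Let $R$ be a hexagon with holes as in the case $m=1$. Attach an indeterminate to each non-vertical strip of the lattice, using the same one for strips equidistant from the center. Give the horizontal lozenge lying in the strips labeled $y$ and $y'$ weight $(y+y')/2$, and give the other lozenges weight $1$. Then*
$$
\mathrm M(R)=\mathrm M_-(R)\,\mathrm M_|(R),\qquad \mathrm M_{\mathbb Z_2}(R)=\mathrm M_{\mathbb Z_2,|}(R)^2 .
$$
*Here one lozenge is counted from each orbit. Lozenges on the horizontal axis are omitted in horizontally symmetric classes, and a central lozenge is omitted in centrally symmetric classes.*

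*Proof.* Consider a right-pointing triangle in the ascending strip $y$ and the descending strip $y'$. Give its right, top and bottom corners the arrows $2\mathbf i$, $-y\mathbf i+\mathbf j$ and $-y'\mathbf i-\mathbf j$. Use the negatives of these at the left, bottom and top corners of a left-pointing triangle. This arrow system produces the stated weights, and all its widths are $1$. $\square$

**Example.** Here is a family for which all four identities hold. In $H_{2n}$, draw all $6(n-1)$ permitted chords along the three mirrors that are not lattice lines. Number the vertical strips of the left half $1,\dots,2n$, starting from the center. Give the right corners of the right-pointing triangles above the horizontal axis the arrow

- $2\mathbf i+2s_i\mathbf j$ in strip $2i$ and $2\mathbf i-2s_i\mathbf j$ in strip $2i+1$, for $1\le i<n$;
- $2\mathbf i$ in strips $1$ and $2n$.

For a triangle bisected by the axis, this prescription refers to the upper half of the corner. Condition 1 carries each arrow along its strip, and exchanges the arrows of strips $2i$ and $2i+1$ at the chord between them. This agrees with reflection in the axis, so rotating these data gives an arrow system.

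The $i$th chord has weight $4s_i$, and all weights are positive for small positive $s_i$. The parameters cannot be removed by rescaling at vertices, because the alternating product of the weights around a face next to the $i$th chord is $4s_i+O(|s|^2)$.

For $n=2$, put $A=(1-s)(1-3s)$ and $B=(1+s)(1+3s)$. The two fully symmetric matchings have weights $(1-s^2)A$ and $(1-s^2)B$. After division by $(1-s^2)^2$, the case $\mathbb Z_6$ of (2.1) reads
$$
A^2+AB+2\cdot\tfrac12B(A+B)=(A+B)^2 .
$$

Our second result concerns plain counting. For $J\subseteq\{1,\dots,n-1\}$, let $H_{2n}^J$ be obtained from $H_{2n}$ as follows. For each $j\in J$, remove the left-pointing triangle of side two on the horizontal axis whose vertical side is $2j$ strips to the left of the center, together with its five images under $\mathbb Z_6$.

Working notes in the arXiv source file of [7] mention, without details, that the most natural generalizations of the last two identities fail. The following theorem gives a precise form of this.

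**Theorem 2.3.** *The numbers of lozenge tilings of $H_{2n}^J$ satisfy*
$$
\mathrm M_{\mathbb Z_3}\le \mathrm M_{\mathbb Z_3,-}\,\mathrm M_{\mathbb Z_3,|},\qquad \mathrm M_{\mathbb Z_6}\le \mathrm M_{\mathbb Z_6,|}^2 .
$$
*In each, equality holds if and only if $J=\{k,\dots,n-1\}$ for some $1\le k\le n$. In that case the five numbers are those of $H_{2k}$.*

The exact differences are given by (4.3) below. For $H_6^{\{1\}}$ the inequalities are $1380<6\cdot340$ and $14<4^2$.

## 3. Proof of Theorem 2.1

Data for $m=3$ are also data for $m=1$, so it is enough to treat $\Gamma=\mathbb Z_m$ and $\Gamma=\mathbb Z_{2m}$. Arrow systems form a real vector space, on which both sides of (2.1) are polynomials. We may therefore assume that the system is as close as we like to the standard one.

From now on, "the axis" is the horizontal axis. Right-pointing triangles are *black* and left-pointing ones are *white*.

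### Step 1. Reduction to a sector

Let $S$ be the part of $R$ in the sector of angle $180^\circ/m$ bisected by the western half of the axis. The sector is bounded by an upper and a lower lattice ray.

Let $e_1,\dots,e_N$ be the edges crossing the upper ray, listed from the center outwards, and let $e_{-x}$ be the mirror image of $e_x$. If $G$ has a central edge, which can happen only for $m=1$, call it $e_0$. Let $\lambda_x$, $\mu_x$ and $b_x$ be the length, width and black end of $e_x$. For $m=3$ the $b_x$ lie in $S$. For $m=1$ they lie just outside, and we adjoin them to the black vertices of $S$.

Let $W$ be the space of functions $f$ on these black vertices such that
$$
\sum_{b\sim w}k(bw)f(b)=0\qquad\text{for every white }w\in S. \tag{3.1}
$$

Every white $w\in S$ has a horizontal ordinary edge $wb'$. For each other edge $bw$, draw a step $b\to b'$ whose weight is the weight of $bw$ divided by that of $wb'$. This gives a plane acyclic network. An ordinary step moves one strip to the right, and a chord step moves either two strips to the right or vertically.

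The sources of the network are the black triangles with no horizontal ordinary edge. They lie along the western side and the vertical sides of the triangular holes. List those above the axis as $\sigma_1,\dots,\sigma_h$, going first down the western side and then through the holes from left to right.

After a change of sign in every other vertical strip, (3.1) is the recurrence for path generating functions. Hence $f\in W$ is determined by its values at the sources, and these are arbitrary. Let $f_i^\pm\in W$ equal $1$ at $\sigma_i$, $\pm1$ at its mirror image, and $0$ at the other sources. These functions form bases of the even and odd subspaces $W^\pm$ of $W$. This splitting is the linear algebra behind the factorization theorem of [5]; see [12].

Put $\Omega_{xy}=\operatorname{sgn}(y-x)$ and $K_{xy}=1+\Omega_{xy}$. The matrix $K$ is unitriangular, and
$$
(K^{-1})_{xy}=(-1)^{x+y}K_{xy}. \tag{3.2}
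$$
We use two formulas for the sum of the maximal minors $\det A_Y$ of a matrix $A$:
$$
\sum_Y\det A_Y=\operatorname{Pf}(A\Omega A^{T}),\qquad \Big(\sum_Y\det A_Y\Big)^2=\det(AKA^{T}). \tag{3.3}
$$
The first holds for an even number of rows [14, Theorem 3]. The second holds for any number of rows [4, Section 2].

Restrict functions to the vertices $b_x$ with $x\ge0$, and set
$$
\langle f,g\rangle=\sum_{x\ge0}\lambda_x\mu_x\,f(b_x)g(b_x),
$$
where the term $x=0$, if present, is halved. Regarding $\lambda$ and $\mu$ as diagonal matrices, define
$$
L=\begin{cases}\lambda^{-1}K\mu,&m=1,\\ \mu^{-1}K^{-1}\lambda,&m=3,\end{cases}
\qquad
D_{\varepsilon\varepsilon'}=\det\big(\langle f_i^\varepsilon,f_j^{\varepsilon'}\rangle\big),\qquad
E_\varepsilon=\det\big(\langle Lf_i^-,f_j^\varepsilon\rangle\big).
$$

Let $\alpha$ and $\beta$ be the products of the lengths and of the widths of the ordinary edges inside $S$ that lie on the axis. Let $c$ be the product of the weights of the horizontal ordinary edges inside $S$ above the axis. The edges $e_x$ do not count as inside $S$. Put
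$$
C=c^2\prod_{x\ge1}\lambda_x\mu_x,\quad \theta=\prod_{x\ge1}\frac{\lambda_x}{\mu_x}\quad(m=1),\qquad\qquad C=c^2,\quad\theta=1\quad(m=3).
$$

**Lemma 3.1.** *With signs that do not depend on the arrows,*
$$
\mathrm M_{\mathbb Z_m}=(C\alpha\beta)^2D_{++}D_{--},\qquad
\mathrm M_{\mathbb Z_m,-}=C\beta^2D_{--},\qquad
\mathrm M_{\mathbb Z_m,|}=\pm C\alpha\beta\,\theta E_+,
$$
$$
\mathrm M_{\mathbb Z_{2m}}=\pm C\alpha\beta D_{+-},\qquad
\mathrm M_{\mathbb Z_{2m},|}^2=C\beta^2\,\theta E_- .
$$
*If $e_0$ exists, the first three right-hand sides are to be multiplied by $\lambda_0\mu_0$, $\mu_0$ and $\lambda_0$, respectively.*

*Proof.* Consider a matching that covers $S$ and may use the edges $e_x$. Its edges inside $S$, other than the horizontal ordinary ones, form non-intersecting paths starting at the sources. Let $Y$ index their ends. For $m=1$ the paths stop at the $b_x$ for which $e_x$ is unused. For $m=3$ they leave $S$ through the used $e_x$, by a final step of weight $1$.

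Each triangular hole inserts two neighboring paths, so all families induce permutations of the same sign. Let $A$ be the matrix of path generating functions, with rows ordered so that this sign is positive. By the Lindström–Gessel–Viennot theorem, the total weight of these matchings, counting only edges inside $S$, is
$$
Z(Y)=c^2\alpha\beta\,\det A_Y\times\begin{cases}\prod_{x\in Y}\lambda_x\mu_x,&m=1,\\ 1,&m=3.\end{cases}
$$

Replace the rows of $\sigma_i$ and its mirror image by their sum and difference. The new rows are $(f_i^\pm(b_x))_x$, up to column signs that are constant for $m=1$ and equal to $(-1)^x$ for $m=3$. Let $A^\pm$ consist of these rows, restricted to $x\ge0$.

Odd functions vanish on the axis, so $A^-$ is the path matrix of the network strictly above the axis. The total weight $Z_-(X)$ for that part of $S$ is therefore $c\det A^-_X$, times $\prod_{x\in X}\lambda_x\mu_x$ if $m=1$.

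For $m=3$, cutting $G$ into fundamental domains gives
$$
\mathrm M_{\mathbb Z_m}=\sum_Y Z(Y)^2\prod_{x\in Y}\lambda_x\mu_x,\qquad
\mathrm M_{\mathbb Z_m,|}=\sum_Y Z(Y)\prod_{x\in Y}\lambda_x,
$$
$$
\mathrm M_{\mathbb Z_{2m}}=\sum_X Z(X\cup-X)\prod_{x\in X}\lambda_x\mu_x,
$$
$$
\mathrm M_{\mathbb Z_m,-}=\beta^2\sum_X Z_-(X)^2\prod_{x\in X}\lambda_x\mu_x,\qquad
\mathrm M_{\mathbb Z_{2m},|}=\beta\sum_X Z_-(X)\prod_{x\in X}\lambda_x,
$$
where $X\subseteq\{1,\dots,N\}$. For $m=1$ the same formulas hold with the products taken over the complementary sets, and with a factor $\mu_0$ in the fourth if $e_0$ exists. Note that $|Y|=2h$ is even, so a symmetric $Y$ omits $0$.

The row operations multiply each maximal minor by $\pm2^h$. It follows that $\det A_{X\cup-X}=\pm\det A_X^+\det A_X^-$. Moreover, even and odd rows are orthogonal. The Cauchy–Binet formula now gives the three expressions involving $D$.

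For $\mathrm M_{\mathbb Z_m,|}$, absorb the weights into the columns and apply the Pfaffian formula in (3.3). The form $\Omega$ vanishes on two rows of equal parity. For an even row $g$ and an odd row $f$, we have
$$
g\Omega f^T=2\sum_{x\ge0}g_x(Kf)_x,
$$
with the term $x=0$ halved. So the Pfaffian is, up to sign, an $h\times h$ determinant, and the factors $2^h$ cancel. The absorbed column factors are $\mu_x$ for $m=1$ and $(-1)^x\lambda_x$ for $m=3$. By (3.2), the determinant is $E_+$ in both cases.

The second formula in (3.3), applied to $A^-$ with the same column factors, gives the last assertion. $\square$

It remains to prove
$$
\theta E_\varepsilon=\frac\alpha\beta\,D_{+\varepsilon}\qquad(\varepsilon=\pm). \tag{3.4}
$$
Indeed, (3.4) and Lemma 3.1 give (2.1) up to a constant sign. In the standard system both sides of (2.1) are positive, since sending every path above the axis northeast at each step produces a $\mathcal D_m$-invariant tiling. So the sign is $+$.

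### Step 2. A map from odd to even functions

We obtain this map by integrating in one direction and differentiating in another, in the spirit of the discrete complex analysis of [10].

Stretch every lattice point that carries a chord into a short segment across the chord. The triangles become polygons, and each edge of $G$ crosses one side. Call the vertices of the polygons of $S$ *sites*. Every corner now sits at a site.

A *potential* is a function $F$ on the sites with the following property. For each black vertex $b$ there is a linear form $\phi_b$ on $\mathbb R^2$ such that $F(v)=\phi_b(p)$ whenever $b$ has a corner at the site $v$ with arrow $p$. For $m=1$ we also require that $F$ vanish on the northwestern and southwestern sides. For a vector $o$, put
$$
F_o(b)=\phi_b(o).
$$
This is linear in $o$.

**Lemma 3.2.**

(a) *For every potential $F$ and vector $o$, we have $F_o\in W$.*

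(b) *Let $m=3$, let $f\in W$, and let $o$ be parallel to no arrow. There is a unique potential with $F_o=f$ and a prescribed value at a given site.*

(c) *For either $m$ and every $f\in W^-$, there is a unique potential that is symmetric about the axis, vanishes at the outer end of the upper ray, and satisfies $F_{\mathbf j}=f$.*

*Proof.* Let $p,q$ be the arrows at counterclockwise consecutive corners of a black vertex $b$, and let $u,v$ be their sites. Since $[p,q]\,o=[o,q]\,p-[o,p]\,q$, the function $f=F_o$ satisfies
$$
[p,q]\,f(b)=[o,q]\,F(u)-[o,p]\,F(v). \tag{3.5}
$$
Suppose these corners flank an edge $bw$. The flanking corners at $w$, in counterclockwise order, have arrows $p'=-p$, $q'=-q$ and sites $u'=v$, $v'=u$. So (3.5) is equivalent to
$$
k(bw)\,f(b)=[o,p']\,F(u')-[o,q']\,F(v'). \tag{3.6}
$$
The right-hand sides of (3.6) telescope around $w$. A white triangle of $S$ lacks a neighbor only on the northwestern and southwestern sides, where $F=0$. This proves (a).

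Now let $f\in W$ be given, with $o$ parallel to no arrow. Impose (3.5) on every side of a black polygon joining two sites. Impose (3.6), with left-hand side $0$, on the unit segments of the northwestern and southwestern sides. Each of these equations is an invertible affine relation between the values at the two ends of a side.

The relations around a white polygon compose to the identity, by (3.1). So do those around a black polygon $b$: the form $\phi_b$ is determined by $\phi_b(o)=f(b)$ and an arbitrary value at one corner, and it solves all of them. Hence on a simply connected union of polygons the equations have a unique solution with a prescribed value at one site. This proves (b).

For (c), note that $\mathbf j$ is parallel to no arrow. If $m=3$, take the potential given by (b). Since $f$ is odd and the reflection reverses $\mathbf j$, the reflected potential solves the same equations. The two agree at the center, so they are equal.

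If $m=1$, solve the equations on the triangles of $S$ lying wholly above the axis, starting from the value $0$ at the top of the hexagon. Their union is simply connected, because its vertical sections are segments. The solution vanishes on the northwestern side. Extend it symmetrically. The only equations left to check are instances of (3.5) with $b$ on the axis and $u,v$ mirror images. There $f(b)=0$, $F(u)=F(v)$ and $[\mathbf j,p]=[\mathbf j,q]$, so they hold. $\square$

Define $T:W^-\to W^+$ by $Tf=F_{\mathbf i}$, where $F$ is the potential in (c). For $p=p_1\mathbf i+p_2\mathbf j$, write $\tau(p)=-p_2/p_1$. Let $q_x$ be the arrow at the top corner of $b_x$, and put $\kappa=\prod_{x\ge1}\tau(q_x)$.

**Lemma 3.3.** *In the bases $f_i^\pm$, we have $\det T=\kappa\,\alpha/\beta$.*

*Proof.* Let $v_i$ and $r_i$ be the site and the arrow of the top corner of $\sigma_i$. Take $f=f_j^-$ and $i\le j$. The potential $F$ vanishes at the top of the western side. From there $v_i$ can be reached using only equations whose left-hand side is $0$. If $\sigma_i$ is on the western side, go down that side. If it is on a hole, use the fact that $f$ vanishes to the left of the vertical side of $\sigma_i$.

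Therefore $\phi_{\sigma_i}(r_i)=F(v_i)=0$, that is, $(Tf)(\sigma_i)=\tau(r_i)f(\sigma_i)$. So $T$ is triangular, and $\det T=\prod_i\tau(r_i)$.

Now follow the ascending strips that begin at the vertical sides of the $\sigma_i$ and of the black triangles of $S$ on the axis. They cover all the triangles of $S$ above the axis, and exactly one of them ends at each of $b_1,\dots,b_N$.

By condition 1, the arrow at the top corners of black triangles is constant along such a strip, except that two adjacent strips exchange arrows at a chord perpendicular to them. Hence the product of the values of $\tau$ is the same at the beginnings of the strips as at their ends. A strip beginning at an axis edge of length $\lambda$ and width $\mu$ starts with the arrow $-\lambda\mathbf i+\mu\mathbf j$. Thus $\kappa=(\beta/\alpha)\prod_i\tau(r_i)$. $\square$

### Step 3. Proof of (3.4)

*Case 1: $m=1$.* Let $f\in W^-$, and let $F$ be its potential. The values of $F$ at the top and bottom corners of $b_x$ are
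$$
-\lambda_x(Tf)(b_x)\pm\mu_xf(b_x).
$$
So $F$ drops by $2\mu_xf(b_x)$ as we pass $e_x$ going down the ray. Since it starts at $0$,
$$
\lambda_x(Tf)(b_x)=\mu_xf(b_x)+2\sum_{y>x}\mu_yf(b_y).
$$
This says that $Tf=Lf$ on the upper ray. Hence $E_\varepsilon=\det T\cdot D_{+\varepsilon}$. Also $\tau(q_x)=\mu_x/\lambda_x$, so $\kappa=1/\theta$. Lemma 3.3 now gives (3.4).

*Case 2: $m=3$.* Here $Tf$ and $Lf$ differ. We show that the adjoint of the operator relating them preserves $W^+$ and $W^-$.

Restriction to $b_1,\dots,b_N$ identifies $W$ with $\mathbb R^N$, because in the standard system the corresponding path matrix is unitriangular. The adjoint of $L$ with respect to $\langle\,,\rangle$ is $L^*=\mu^{-1}(K^{T})^{-1}\lambda$. Both operators have eigenvalues $\lambda_x/\mu_x$, which are close to $1$.

Let $\mathbf n=(\mathbf i+\mathbf j)/2$ and $\mathbf t=(\mathbf j-3\mathbf i)/2$ be the images of $\mathbf i$ and $\mathbf j$ under rotation by $60^\circ$. The arrows of $b_x$ at its outer and inner sites on the upper ray are $\lambda_x\mathbf n\pm\mu_x\mathbf t$. Summing along the ray as in Case 1, we find that for any potential $F$,
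$$
F_{\mathbf t}=-LF_{\mathbf n}\quad\text{if $F$ vanishes at the outer end of the ray}, \tag{3.7}
$$
$$
F_{\mathbf t}=L^*F_{\mathbf n}\quad\text{if $F$ vanishes at the center}. \tag{3.8}
$$

Let $\rho$ be the involution $\rho(z)=(3-z)/(1+z)$. We have $\mathbf i=(\mathbf n-\mathbf t)/2$ and $\mathbf j=(3\mathbf n+\mathbf t)/2$. For $f\in W^-$ and its potential $F$, equation (3.7) therefore gives $Tf=\frac12(1+L)F_{\mathbf n}$ and $f=\frac12(3-L)F_{\mathbf n}$. Hence
$$
f=\rho(L)\,Tf. \tag{3.9}
$$

Next let $F$ be any potential that vanishes at the center. Its reflection $\bar F$ is another such potential. Let $\Sigma$ be the action of the reflection on $W$. The mirror images of $\mathbf n$ and $\mathbf t$ are $-(\mathbf n+\mathbf t)/2$ and $(\mathbf t-3\mathbf n)/2$. Applying (3.8) to $F$ and $\bar F$, we get
$$
\Sigma F_{\mathbf n}=-\tfrac12(1+L^*)\bar F_{\mathbf n},\qquad
\Sigma L^*F_{\mathbf n}=-\tfrac12(3-L^*)\bar F_{\mathbf n}.
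$$
The vector $\mathbf t$ is parallel to no arrow. By Lemma 3.2(b), $F_{\mathbf t}$ ranges over all of $W$, and by (3.8) so does $F_{\mathbf n}$. Therefore
$$
\Sigma L^*\Sigma=\rho(L^*). \tag{3.10}
$$
In particular $\det\rho(L)=\det L$. Since $q_x=\lambda_x\mathbf n+\mu_x\mathbf t$, we have $\tau(q_x)=1/\rho(\lambda_x/\mu_x)$. It follows that
$$
\kappa=1/\det L. \tag{3.11}
$$

By (3.10), the operator $\Psi=L^*\rho(L^*)$ commutes with $\Sigma$, so it preserves $W^+$ and $W^-$. To find its determinant on each, put $\Theta=(L^*-1)(L^*+3)^{-1}$. Then
$$
\Sigma\Theta\Sigma=-\Theta,\qquad \Psi=(1-9\Theta^2)(1-\Theta^2)^{-1}.
$$
Thus $\Theta$ maps each of $W^\pm$ into the other. These spaces have equal dimension, so the restrictions of $\Theta^2$ to them have the same characteristic polynomial. Hence the two restrictions of $\Psi$ have the same determinant. It is close to $1$ and its square is $\det\Psi=(\det L)^2$, so it equals $\det L$.

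Finally, (3.9) gives $\langle Lf_i^-,f_j^\varepsilon\rangle=\langle Tf_i^-,\Psi f_j^\varepsilon\rangle$. Taking determinants and using Lemma 3.3 and (3.11), we obtain
$$
E_\varepsilon=\det T\cdot\det L\cdot D_{+\varepsilon}=\frac\alpha\beta\,D_{+\varepsilon}.
$$
This is (3.4), and Theorem 2.1 is proved. $\square$

## 4. Proof of Theorem 2.3

The proof of Lemma 3.1 applies unchanged to $H_{2n}^J$, with $m=3$, no chords, and all weights equal to $1$. We compute the minors of $A^\pm$ from a second family of paths.

Number the unit segments of the upper ray $0,\dots,2n-1$ from the center, and put
$$
I=\{0,\dots,n-1\}\setminus J,\qquad u=z(1+z),\qquad g_-=1,\qquad g_+=1+2z .
$$
For a set $X$ of $|I|$ segments, define
$$
\psi^I_\varepsilon(X)=\det\big([z^x]\,g_\varepsilon u^i\big)_{i\in I,\ x\in X}.
$$
We claim that, up to a constant sign, this is the minor of $A^\varepsilon$ on the columns complementary to $X$.

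The minor of $A^-$ counts tilings of the triangles of $S$ lying wholly above the axis, with lozenges protruding across exactly the segments not in $X$. Encode such a tiling by the paths of lozenges that cross unit segments parallel to the upper ray. These paths end at $X$.

One path starts for each $i\in I$, on the upper side of the black axis triangle whose tip is $2i$ strips from the center. It takes $i$ steps, each north or northeast, so it never meets a hole. Record by a power of $z$ the distance in strips from the center to the right end of the current segment. The generating function of the path is $z^{2i}(1+z^{-1})^i=u^i$.

The minor of $A^+$ counts tilings of the same region with the axis triangles added. By (3.1) for even functions, each lozenge position on the axis that is not occupied contributes a factor $2$. The $i$th path now starts one step earlier, on the lower side of the white axis triangle. Its generating function is $z^{2i+1}(2+z^{-1})(1+z^{-1})^i=g_+u^i$.

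The claim follows from the Lindström–Gessel–Viennot theorem. That theorem also shows that $\psi_\varepsilon^{I'}(X)\ge0$ for every index set $I'$. Put
$$
Q_\varepsilon(I',I)=\sum_X\psi_\varepsilon^{I'}(X)\,\psi_+^{I}(X)\ \ge0 .
$$
By Lemma 3.1 and the Cauchy–Binet formula,
$$
\mathrm M_{\mathbb Z_3,-}=\sum_X\psi^I_-(X)^2,\qquad
\mathrm M_{\mathbb Z_3}=\mathrm M_{\mathbb Z_3,-}\,Q_+(I,I),\qquad
\mathrm M_{\mathbb Z_6}=Q_-(I,I). \tag{4.1}
$$
The first of these is positive, since $\psi^I_-(I)=1$.

Jacobi's formula for complementary minors and (3.2) give $\det K_{Y,Y'}=\det K_{Y'^c,Y^c}$. Hence
$$
E_\varepsilon=\sum_{X,X'}\psi^I_-(X)\det K_{X,X'}\,\psi^I_\varepsilon(X')
=\det\Big([z^0]\,\frac{z+1}{z-1}\,g_\varepsilon(z)\,u(z)^i\,u(1/z)^j\Big)_{i,j\in I},
$$
where series are expanded in powers of $1/z$.

Since $u-2=(z-1)(z+2)$, we have
$$
\frac{z+1}{z-1}=g_+(1/z)\,\frac{u}{u-2}=g_+(1/z)\sum_{l\ge0}2^lu^{-l}. \tag{4.2}
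$$
For $J=\emptyset$, this identity plays the role of the row and column operations of Andrews and Burge [2], which are applied in [6] to Stembridge's matrix [16].

The terms of (4.2) with $l>i$ contribute nothing, because $g_\varepsilon u^{i-l}$ then contains only negative powers of $z$. So the matrix above has the left factor $(2^{i-i'}\mathbf 1_{i\ge i'})_{i\in I,\,i'\ge0}$.

Write $I=\{i_1<i_2<\cdots\}$, and write $I'\prec I$ if $0\le i'_1\le i_1<i'_2\le i_2<\cdots$. The minor of the left factor on the columns $I'$ is $2^{\sum_r(i_r-i'_r)}$ if $I'\prec I$, and $0$ otherwise. One more application of Cauchy–Binet, together with Lemma 3.1, gives
$$
\mathrm M_{\mathbb Z_3,|}=\sum_{I'\prec I}2^{\sum_r(i_r-i'_r)}Q_+(I',I),\qquad
\mathrm M_{\mathbb Z_6,|}^2=\sum_{I'\prec I}2^{\sum_r(i_r-i'_r)}Q_-(I',I). \tag{4.3}
$$
All terms are non-negative, which also fixes the sign left open in Lemma 3.1. The terms with $I'=I$ are the quantities in (4.1). This proves both inequalities.

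If $I=\{0,\dots,k-1\}$, then $I'=I$ is the only term, and equality holds. Formulas (4.1) and (4.3) depend only on $I$, so the numbers are those of $H_{2k}$.

Otherwise, since $0\in I$, there is some $i\in I$ with $i\ge2$ and $i-1\notin I$. Replace $i$ by $i-1$ to obtain a set $I'\prec I$. The matrix defining $\psi^{I'}_\varepsilon(I)$ is triangular. Its diagonal entries are $1$, except for $[z^i]\,g_\varepsilon u^{i-1}\ge i-1>0$. Since $\psi_+^I(I)=1$, we get $Q_\varepsilon(I',I)>0$, and both inequalities are strict. $\square$

## 5. Concluding remarks and open problems

Theorem 2.1 traces the four identities (1.1) to one construction, the map $T$ from odd to even solutions of (3.1). In a half-plane, $T$ is the operator that accounts for the free boundary. In a $60^\circ$ sector it differs from that operator by a factor which changes the relevant determinants only by an explicit constant.

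For $\mathbb Z_3$ and $\mathbb Z_6$, our extension needs both weights and chords. Theorem 2.3 rules out the natural unweighted candidate, but we do not know whether some other nontrivial family of lattice regions satisfies all four identities.

Our proof is algebraic. It would be interesting to find a weight-preserving bijection for Corollary 2.2, and a combinatorial injection explaining Theorem 2.3.

## References

1. G. E. Andrews, Plane partitions V: The TSSCPP conjecture, *J. Combin. Theory Ser. A* **66** (1994), 28–39.
2. G. E. Andrews and W. H. Burge, Determinant identities, *Pacific J. Math.* **158** (1993), 1–14.
3. A. Ayyer and R. E. Behrend, Factorization theorems for classical group characters, with applications to alternating sign matrices and plane partitions, *J. Combin. Theory Ser. A* **165** (2019), 78–105.
4. S. H. Byun, A reflection principle for nonintersecting paths and lozenge tilings with free boundaries, arXiv:2508.12135.
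5. M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, *J. Combin. Theory Ser. A* **77** (1997), 67–97.
6. M. Ciucu, The equivalence between enumerating cyclically symmetric, self-complementary and totally symmetric, self-complementary plane partitions, *J. Combin. Theory Ser. A* **86** (1999), 382–389.
7. M. Ciucu, Four factorization formulas for plane partitions, arXiv:1503.07915.
8. M. Ciucu and C. Krattenthaler, A factorization theorem for classical group characters, with applications to plane partitions and rhombus tilings, in *Advances in Combinatorial Mathematics*, Springer, 2010, 39–59.
9. M. Ciucu and C. Krattenthaler, A factorization theorem for lozenge tilings of a hexagon with triangular holes, arXiv:1403.3323.
10. R. Kenyon, The Laplacian and Dirac operators on critical planar graphs, *Invent. Math.* **150** (2002), 409–439.
11. G. Kuperberg, Symmetries of plane partitions and the permanent-determinant method, *J. Combin. Theory Ser. A* **68** (1994), 115–151.
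12. G. Kuperberg, An exploration of the permanent-determinant method, *Electron. J. Combin.* **5** (1998), R46.
13. A. H. Morales, I. Pak and G. Panova, Hook formulas for skew shapes III. Multivariate and product formulas, arXiv:1707.00931.
14. S. Okada, On the generating functions for certain classes of plane partitions, *J. Combin. Theory Ser. A* **51** (1989), 1–23.
15. R. P. Stanley, Symmetries of plane partitions, *J. Combin. Theory Ser. A* **43** (1986), 103–113.
16. J. R. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, *Adv. Math.* **83** (1990), 96–131.
17. J. R. Stembridge, The enumeration of totally symmetric plane partitions, *Adv. Math.* **111** (1995), 227–243.
18. P. Zinn-Justin, Proof of Razumov–Stroganov conjecture for some infinite families of link patterns, arXiv:math/0607183.
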